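\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ldss}{\mathcal{L}(s',s)}
\let\epsilon\varepsilon
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Noncommutative subalgebras of smooth operators]{Noncommutative subalgebras of the algebra of smooth operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

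\begin{document}

\begin{abstract}
We prove that a closed ${}^*$-subalgebra of the algebra $\ldss$ of smooth operators has the property $(\Omega)$ if and only if it is isomorphic to an algebra of block-diagonal rapidly decreasing matrices, and we classify these algebras up to isomorphism. This removes the commutativity assumption from a theorem of Cia\'s. For commutative subalgebras we show in addition that $(\Omega)$ is equivalent to being complemented in $\ldss$. The main tool is a basis theorem which holds uniformly for the ranges of an equicontinuous family of idempotents on $s$.
\end{abstract}

\maketitle

\section{Introduction}

Let $s$ be the space of rapidly decreasing sequences. The continuous operators from $s'$ to $s$, called smooth operators, form a Fr\'echet ${}^*$-algebra $\ldss$. Passing to matrices identifies it with
\[\cK_\infty:=\Big\{(x_{ij})_{i,j\in\N}:\sup_{i,j}|x_{ij}|(ij)^q<\infty\text{ for every }q\Big\}.\]
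In the $K$-theory of Fr\'echet algebras it takes the place of the compact operators (see Phillips \cite{Phill}). Every $C^*$-algebra of compact operators is isomorphic to a direct sum of full algebras of compact operators (see \cite[\S1.4]{Arv}), and it is natural to ask which closed ${}^*$-subalgebras of $\ldss$ have a similar normal form.

For commutative subalgebras the answer is due to Cia\'s. He showed that they are K\"othe algebras \cite{Cias1}. He then proved that such a subalgebra is isomorphic to a closed ${}^*$-subalgebra of the diagonal algebra $s$ exactly when it has the property $(\Omega)$ of Vogt and Wagner \cite[Th.~6.2]{Cias2}, and that $(\Omega)$ may fail \cite[Th.~6.9]{Cias2}. Later he determined all K\"othe algebras which occur \cite{Cias3}, and he studied Fr\'echet subalgebras of the multiplier algebra of $\ldss$ which are assumed to be isomorphic to power series spaces \cite{Cias4}.

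Our main result (Theorem \ref{th_main}) extends \cite[Th.~6.2]{Cias2} to all closed ${}^*$-subalgebras. For a family $\cN$ of pairwise disjoint subsets of $\N$, finite or infinite, let $\cK_\infty(\cN)$ consist of the matrices in $\cK_\infty$ supported by $\bigcup_{N\in\cN}N\times N$. We obtain the following statements about a closed ${}^*$-subalgebra $E$ of $\ldss$:
\begin{itemize}
\item $E$ has $(\Omega)$ if and only if it is isomorphic as a Fr\'echet ${}^*$-algebra to some $\cK_\infty(\cN)$;
\item the family $\cN$ is unique up to a relabelling with polynomial distortion (Proposition \ref{prop_class});
\item $E$ is isomorphic to $\ldss$ as a Fr\'echet ${}^*$-algebra if and only if it is topologically simple and isomorphic to $s$ as a Fr\'echet space (Corollary \ref{cor_simple});
\item a commutative $E$ has $(\Omega)$ if and only if it is itself complemented in $\ldss$; here commutativity cannot be dropped (Proposition \ref{prop_counter}).
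\end{itemize}

The commutative proof starts from the fact that the minimal projections of $E$ form a Schauder basis. In general no basis is given in advance. In fact every complemented subspace of $s$ is isomorphic to a left ideal of a subalgebra with $(\Omega)$, and so the first statement contains a positive answer to Mityagin's question whether complemented subspaces of $s$ have bases (Remark \ref{rem_mityagin}). After partial results under extra hypotheses (see e.g.\ Aytuna, Krone and Terzio\u glu \cite{AKT} and Krone \cite{Krone}), a positive answer was published by Dronov and Kaplitskii \cite{DK}. They treat all nuclear K\"othe spaces of class $(d_1)$ with a regular basis, using interpolation of operators bounded on cones. Moreover, Vogt \cite[Cor.~7.7]{Vogt} showed that an isomorphism onto a power series space of infinite type can be made unitary for a prescribed dominating Hilbert norm.

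These two theorems concern one space at a time, whereas $E$ may have infinitely many blocks and we need the same estimates in all of them. We therefore prove a uniform theorem (Theorem \ref{th_filtration}), using neither \cite{DK} nor \cite{Vogt}. It rests on a Hilbert space result (Proposition \ref{prop_straight}) which replaces an almost increasing sequence of projections by an increasing one. Section \ref{sec_block} deals with the algebras $\cK_\infty(\cN)$, Section \ref{sec_filt} with the uniform theorem, and Section \ref{sec_omega} with the main result.

\section{Notation and terminology}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\{0,1,\ldots\}$. All spaces are complex. The word \emph{projection} is reserved for self-adjoint idempotent operators on a Hilbert space. A subspace of a Fr\'echet space is \emph{complemented} if it is the range of a continuous linear idempotent. The norm of a Hilbert space operator $x$ is denoted by $\|x\|$. The letter $C$ stands for a positive constant whose value may change from one occurrence to the next. We put
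\[t_n:=2^{2^n}\qquad(n\in\N_0),\]
so that $t_{n+r}=t_n^{2^r}$. Our reference for Fr\'echet spaces is \cite{MeV}.

\section{Preliminaries}

\subsection*{The space $s$}
For $q\in\Z$ let $|\xi|_q:=(\sum_j|\xi_j|^2j^{2q})^{1/2}$. The space $s$ consists of the sequences for which all these norms are finite. We have $|\xi|_q^2\le|\xi|_0|\xi|_{2q}$. For real $t>0$ let $\Pi_t$ be the projection onto the coordinates $j\le t$. For $p\in\Z$ and $q\in\N_0$,
\begin{equation}\label{eq_cutoff}
|\Pi_t\xi|_{p+q}\le t^q|\xi|_p,\qquad|(1-\Pi_t)\xi|_p\le t^{-q}|\xi|_{p+q}.
\end{equation}

\subsection*{The properties (DN) and $(\Omega)$}
Let $F$ be a Fr\'echet space with an increasing fundamental sequence of seminorms $(\|\cdot\|_q)_{q\in\N_0}$. A continuous norm $\|\cdot\|$ on $F$ is \emph{dominating} if
\[\forall q\;\exists r,C\;\forall x\in F\quad\|x\|_q^2\le C\|x\|\,\|x\|_r,\]
and $F$ has (DN) if such a norm exists. With $\|y\|_q':=\sup\{|y(x)|:\|x\|_q\le1\}$, the property $(\Omega)$ reads
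\[\forall p\;\exists q\;\forall r\;\exists\theta\in(0,1)\;\exists C\;\forall y\in F'\quad\|y\|_q'\le C(\|y\|_p')^{1-\theta}(\|y\|_r')^{\theta}.\]
Power series spaces of infinite type have $(\Omega)$ \cite[Lemma 29.11]{MeV}. We use the following theorem of Vogt and Wagner.

\begin{Th}[{\cite[Prop.~31.7]{MeV}}]\label{th_VW}
Up to isomorphism, the complemented subspaces of $s$ are precisely the nuclear Fr\'echet spaces with \textup{(DN)} and $(\Omega)$.
\end{Th}

\subsection*{The algebra $\ldss$}
We identify $\ldss$ with $\cK_\infty$, acting on $\ell_2$. As a Fr\'echet space it is isomorphic to $s$ \cite[Lemma 31.1]{MeV}. Put
\[[x]_q:=\Big(\sum_{i,j}|x_{ij}|^2i^{2q}\Big)^{1/2}\quad(q\in\Z),\qquad\|x\|_q:=\max\{[x]_q,[x^*]_q\}\quad(q\in\N_0).\]
The norms $\|\cdot\|_q$ differ from those of \cite{Cias2}, but they define the same topology because $\max\{i,j\}\le ij\le\max\{i,j\}^2$. The inequalities \eqref{eq_cutoff} also hold for the norms $[\,\cdot\,]_q$. Since $[x]_q$ is the Hilbert--Schmidt norm of $\operatorname{diag}(i^q)\,x$, we have
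\begin{equation}\label{eq_norms}
\|x\|\le[x]_0,\quad[x]_{-1}\le2\|x\|,\quad[xy]_q\le[x]_q\|y\|,\quad[x]_q^2\le[x]_{q-r}[x]_{q+r}.
\end{equation}
In particular $[x]_q^2\le2\|x\|[x]_{2q+1}$. Thus the operator norm is dominating (cf.\ \cite[Prop.~3.2]{Cias1}), and iteration gives
\begin{equation}\label{eq_power}
\forall q,d\in\N_0\;\exists r,C\quad[x]_q^d\le C[x]_r\quad\text{whenever }\|x\|=1.
\end{equation}

\begin{Lem}\label{lem_sum}
If $(P_i)$ is a family of nonzero pairwise orthogonal projections in $\ldss$, then $\sum_i\|P_i\|_1^{-2}\le2$.
\end{Lem}
\begin{proof}
By \eqref{eq_norms}, $1\le[P_i]_0^2\le[P_i]_{-1}\|P_i\|_1$. On the other hand,
\[\sum_i[P_i]_{-1}^2=\sum_jj^{-2}\sum_i(P_i)_{jj}\le\sum_jj^{-2}\le2.\qedhere\]
\end{proof}

\subsection*{Minimal projections}
Let $E$ be a closed ${}^*$-subalgebra of $\ldss$. By \cite[Lemma 4.4]{Cias1}, a closed commutative ${}^*$-subalgebra of $\ldss$ has a Schauder basis consisting of projections. Applying this to the subalgebras generated by self-adjoint elements, we see that the projections of $E$ span a dense subspace. They have finite rank, so each is a finite sum of minimal (nonzero) projections of $E$. Hence \emph{$E$ is the closed linear span of its minimal projections}.

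The next observations are the same as for $C^*$-algebras of compact operators \cite[\S1.4]{Arv}. If $P$ is minimal, then $PEP$ is a finite-dimensional $C^*$-algebra with no projections other than $0$ and $P$, so $PEP=\C P$. Therefore
\begin{equation}\label{eq_scalar}
v^*u=(u|v)P\qquad(u,v\in EP)
\end{equation}
defines a scalar product on $EP$, and the associated norm is the operator norm.

Call minimal projections $P,P'$ \emph{equivalent} if $P'EP\ne\{0\}$. Any $u\in P'EP$ of norm one then satisfies $u^*u=P$ and $uu^*=P'$, which shows that this is an equivalence relation. Conversely, if $u\in EP$ and $\|u\|=1$, then $uu^*$ is a projection with $uu^*Euu^*=\C uu^*$. Consequently, \emph{the class of $P$ is $\{uu^*:u\in EP,\ \|u\|=1\}$}. Inequivalent minimal projections are orthogonal, so there are at most countably many classes.

\section{Block-diagonal algebras}\label{sec_block}

In this section we introduce the model algebras and decide when two of them are isomorphic.

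\begin{Def}
Let $\cN$ be a family of pairwise disjoint nonempty subsets of $\N$. The \emph{block-diagonal algebra} $\cK_\infty(\cN)$ consists of all $x\in\cK_\infty$ such that $x_{mn}=0$ unless $m$ and $n$ lie in the same member of $\cN$.
\end{Def}

This is a closed ${}^*$-subalgebra of $\ldss$, and it is complemented by the map which deletes the remaining entries. Let $\epsilon_{mn}$ be the matrix with $1$ in position $(m,n)$ and zeros elsewhere. Then $\|\epsilon_{mn}\|_q=\max\{m,n\}^q$, and those $\epsilon_{mn}$ which belong to $\cK_\infty(\cN)$ form an absolute basis of it. The algebra is commutative exactly when all members of $\cN$ are singletons, and then it is a closed ${}^*$-subalgebra of $s$. In that case the next result follows from \cite[Prop.~4.2]{Cias2}.

\begin{Prop}\label{prop_class}
For two such families $\cN$ and $\cM$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
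\item $\cK_\infty(\cN)\cong\cK_\infty(\cM)$ as Fr\'echet ${}^*$-algebras;
\item there are $C,d>0$ and a bijection $\sigma\colon\bigcup\cN\to\bigcup\cM$ which maps each member of $\cN$ onto a member of $\cM$ and satisfies $\sigma(n)\le Cn^d$ and $n\le C\sigma(n)^d$ for all $n$.
\end{enumerate}
\end{Prop}
\begin{proof}
(ii)$\Rightarrow$(i): The assignment $\epsilon_{mn}\mapsto\epsilon_{\sigma(m)\sigma(n)}$ extends to an isomorphism.

(i)$\Rightarrow$(ii): The range of a nonzero projection in $\cK_\infty(\cN)$ contains a unit vector $f\in s$ supported by a single member of $\cN$. So the minimal projections are the operators $\langle\cdot,f\rangle f$ with such $f$, and two of them are equivalent exactly when they belong to the same member. An isomorphism $\Phi$ preserves minimality, equivalence and orthogonality of projections. It therefore induces a bijection from $\cN$ onto $\cM$.

Let $N=\{n_1<n_2<\ldots\}\in\cN$ correspond to $M=\{m_1<m_2<\ldots\}\in\cM$. Then $\Phi(\epsilon_{n_jn_j})=\langle\cdot,f_j\rangle f_j$, where the $f_j$ are orthonormal and supported by $M$. Hence $|N|\le|M|$, and $|N|=|M|$ by symmetry. By continuity,
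\[|f_j|_1=\|\Phi(\epsilon_{n_jn_j})\|_1\le Cn_j^r,\]
where $C$ and $r$ depend only on $\Phi$. The span of $f_1,\ldots,f_i$ contains a unit vector $f$ which vanishes at $m_1,\ldots,m_{i-1}$. Since $i\le n_i$,
\[m_i\le|f|_1\le\sum_{j\le i}|f_j|_1\le Cn_i^{r+1}.\]
The same argument applies to $\Phi^{-1}$, so we may take $\sigma(n_i):=m_i$ on each $N$.
\end{proof}

\section{Filtrations of complemented subspaces of $s$}\label{sec_filt}

Here we construct increasing sequences of finite-dimensional subspaces which satisfy inequalities of Bernstein and Jackson type (Theorem \ref{th_filtration}). The cutoffs $\Pi_t$ give smoothing operators on any complemented subspace of $s$. Lemma \ref{lem_cut} turns these operators into projections, and Proposition \ref{prop_straight} makes the projections increase.

\begin{Lem}\label{lem_cut}
Let $T$ be a bounded operator of finite rank on a Hilbert space $H$. There are a projection $S$ and an operator $Z$ with $\|Z\|\le2$ such that $S=TZ$ and
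\[\|(1-S)\xi\|\le3\|(1-T)\xi\|\qquad(\xi\in H).\]
\end{Lem}
\begin{proof}
Let $G$ be the spectral projection of $|1-T|$ for $[0,\frac12]$. For $\xi\in H$ and $\eta\in\im G$ we have
\[\|(1-G)\xi\|\le2\|(1-T)\xi\|,\quad\|(1-T)G\xi\|\le\|(1-T)\xi\|,\quad\|T\eta\|\ge\tfrac12\|\eta\|.\]
Let $S$ be the projection onto $T(\im G)$ and put $Z:=(T|_{\im G})^{-1}S$. Then $S=TZ$, $\|Z\|\le2$ and
\[\|(1-S)\xi\|\le\|\xi-TG\xi\|\le\|(1-G)\xi\|+\|(1-T)G\xi\|\le3\|(1-T)\xi\|.\qedhere\]
\end{proof}

\begin{Prop}\label{prop_straight}
For every function $\delta\colon\N\to\N$ there are a function $\Delta\colon\N\to\N$ and a constant $C_0$ with the following property. Let $(S_n)_{n\in\N_0}$ be projections of finite rank on a Hilbert space such that, for every $K\in\N$,
\[\|(1-S_n)S_m\|\le t_n^{-K}\quad\text{if }n-m\ge\delta(K).\]
Then there are projections $0=Q_0\le Q_1\le\ldots$ of finite rank such that, for every $K\in\N$,
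\begin{equation}\label{eq_straight}
\|(1-S_n)Q_m\|\le C_0t_n^{-K},\quad\|(1-Q_n)S_m\|\le C_0t_n^{-K}\quad\text{if }n-m\ge\Delta(K).
\end{equation}
\end{Prop}

We insert the projections $Q_c$ one at a time, each between two projections $Q_a\le Q_b$ found earlier. The order of insertion is the essential point. For the first inequality in \eqref{eq_straight}, the gap $b-c$ has to tend to infinity with $b-a$. For the second, it has to do so very slowly.

\begin{proof}
\emph{Step 1. Auxiliary functions.} We may assume that $\delta$ is strictly increasing. Put $g(r):=0$ for $0\le r<\delta(2)$ and
\[g(r):=\max\{K\in\N_0:\delta(K+2)\le r\}\quad\text{for }r\ge\delta(2).\]
The function $g$ is nondecreasing and unbounded. Let $A:=4\cdot10^{\delta(2)}$ and
\[\omega(m,n):=A\,10^{m-n}\,t_n^{-g(n-m)}\qquad(0\le m\le n).\]
Then
\begin{equation}\label{eq_omega1}
\|(1-S_n)S_m\|\le\tfrac14\omega(m,n).
\end{equation}
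Indeed, for $n-m<\delta(2)$ the right-hand side is at least $1$. Otherwise the left-hand side is at most $t_n^{-g(n-m)-2}$, and $t_n^2\ge10^n$. It is also clear that
\begin{equation}\label{eq_omega2}
\omega(m',n')\le\tfrac1{10}\omega(m,n)\quad\text{if }[m,n]\subsetneq[m',n'].
\end{equation}
For integers $L\ge2$ define
\[\ell(L):=\max\Big\{1,\ \min\big\{\lfloor L/2\rfloor,\ \big\lfloor\tfrac12\log_2\big(1+g(\lfloor L/2\rfloor)\big)\big\rfloor\big\}\Big\}.\]
This function is nondecreasing and unbounded, and $1\le\ell(L)\le L/2$. Since $2^{\ell(L)}\le2(1+g(\lfloor L/2\rfloor))^{1/2}$, we have
\begin{equation}\label{eq_ell}
\lim_{L\to\infty}2^{-\ell(L)}g(L-\ell(L))=\infty.
\end{equation}

\emph{Step 2. A finite chain.} Fix $M\in\N$. Starting from $[0,M]$, split each interval $[a,b]$ with $b-a\ge2$ into $[a,c]$ and $[c,b]$, where
\[c:=b-\ell(b-a).\]
Let $\cT$ be the family of all intervals which arise, including $[0,M]$. Each integer $c$ with $0<c<M$ is the splitting point of exactly one of them.

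Put $Q_0:=0$ and $Q_M:=1$. Suppose that $[a,b]\in\cT$ has splitting point $c$ and that $Q_a\le Q_b$ have been defined. Let $P:=Q_b-Q_a$, let $R$ be the spectral projection of $PS_cP$ for $[\frac12,1]$, and put
\[Q_c:=Q_a+R.\]
Then $Q_a\le Q_c\le Q_b$. In this way we obtain $Q_0\le Q_1\le\ldots\le Q_M$. Write
\[B(m,n):=\|(1-S_n)Q_m\|,\qquad J(m,n):=\|(1-Q_n)S_m\|.\]
We claim that every $[a,b]\in\cT$ satisfies
\begin{align}
B(a,n)&\le\omega(a,n)+4\omega(a,b)\qquad(n\ge a),\label{eq_B}\\
J(m,b)&\le\omega(m,b)+4\omega(a,b)\qquad(0\le m\le b).\label{eq_J}
\end{align}
For $[0,M]$ the left-hand sides vanish. Assume the claim for $[a,b]$, and let $c,P,R$ be as above. By \eqref{eq_omega2}, inequality \eqref{eq_B} passes to $[a,c]$ and inequality \eqref{eq_J} passes to $[c,b]$. It remains to prove \eqref{eq_B} for $[c,b]$ and \eqref{eq_J} for $[a,c]$.

The functional calculus of $PS_cP$ on $\im P$ gives operators $Y,Z$ of norm at most $2$ with
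\[R=PS_cPZ,\qquad P-R=YP(1-S_c)P.\]
We use the identity $P=1-Q_a-(1-Q_b)$ with \eqref{eq_omega1}, then the claim for $[a,b]$, and finally \eqref{eq_omega2}. For $n\ge c$ this yields
\begin{align*}
B(c,n)&\le B(a,n)+2\|(1-S_n)PS_c\|\\
&\le3B(a,n)+2J(c,b)+\tfrac12\omega(c,n)\\
&\le3\omega(a,n)+\tfrac12\omega(c,n)+2\omega(c,b)+20\omega(a,b)\\
&\le\omega(c,n)+4\omega(c,b).
\end{align*}
Since $1-Q_c=(1-Q_b)+(P-R)$, for $m\le c$ it yields
\begin{align*}
J(m,c)&\le J(m,b)+2\|(1-S_c)PS_m\|\\
&\le3J(m,b)+2B(a,c)+\tfrac12\omega(m,c)\\
&\le3\omega(m,b)+\tfrac12\omega(m,c)+2\omega(a,c)+20\omega(a,b)\\
&\le\omega(m,c)+4\omega(a,c).
\end{align*}
The claim follows by induction.

\emph{Step 3. Estimates independent of $M$.} Let $K\in\N$. By \eqref{eq_ell} there is an integer $r\ge2$ such that
\[g(r)\ge K\qquad\text{and}\qquad2^{-\ell(L)}g(L-\ell(L))\ge K\quad\text{for all }L\ge r.\]
Choose $\Delta=\Delta(K)\ge r+2$ with $g(\ell(\Delta-r))\ge2^rK$. Then also $g(\Delta-r)\ge2^rK$. Both $r$ and $\Delta$ depend only on $\delta$ and $K$. Let $m\ge0$ and $m+\Delta\le n\le M$.

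First let $[a,b]$ be the shortest interval in $\cT$ containing $[m,n-r]$. By minimality, its splitting point satisfies $m<c<n-r$. Moreover, $b\ge n-r$ and $b-c=\ell(b-a)\ge\ell(\Delta-r)$. As $Q_m\le Q_c$, inequality \eqref{eq_B} for $[c,b]$ gives
\[B(m,n)\le B(c,n)\le\omega(c,n)+4\omega(c,b)\le At_n^{-K}+4At_{n-r}^{-2^rK}=5At_n^{-K}.\]

Next let $[a,b]$ be the shortest interval in $\cT$ containing $[n-r,n]$, and let $L:=b-a\ge r$. Its splitting point satisfies $n-r<c<n$. Thus $c-m\ge\Delta-r$, and
\[\omega(m,c)\le At_{n-r}^{-2^rK}=At_n^{-K}.\]
Since $c=b-\ell(L)\ge n-\ell(L)$, we also have
\[2^cg(c-a)\ge2^n\,2^{-\ell(L)}g(L-\ell(L))\ge2^nK,\]
whence $\omega(a,c)\le At_n^{-K}$. As $Q_c\le Q_n$, inequality \eqref{eq_J} for $[a,c]$ gives
\[J(m,n)\le J(m,c)\le5At_n^{-K}.\]
So \eqref{eq_straight} holds for $n\le M$ with $C_0:=5A$.

\emph{Step 4. Passage to the limit.} Denote the projections of Step 2 by $Q_m^M$. For $m+\Delta(1)\le n\le M$, Step 3 shows that
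\[\|Q_m^M-S_nQ_m^MS_n\|\le2C_0t_n^{-1}.\]
For fixed $n$, the operators $S_nQ_m^MS_n$ lie in a bounded subset of a finite-dimensional space. Hence, for each $m$, the sequence $(Q_m^M)_{M>m}$ is precompact in the operator norm. Along a diagonal subsequence it converges for every $m$. The limits $Q_m$ form an increasing sequence of projections with $Q_0=0$ which satisfies \eqref{eq_straight}. Finally, $Q_m=\lim_nS_nQ_mS_n$ is compact, so it has finite rank.
\end{proof}

We can now prove the main result of this section.

\begin{Th}\label{th_filtration}
Let $F$ be a Fr\'echet space isomorphic to a complemented subspace of $s$, with a fundamental sequence of seminorms $(\|\cdot\|_q)_{q\in\N_0}$ and a dominating norm $\|\cdot\|$. Let $(\pi_k)$ be an equicontinuous family of linear idempotents on $F$. Then there are finite-dimensional subspaces
\[\{0\}=V_{k,0}\subset V_{k,1}\subset\ldots\subset\im\pi_k\]
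with the following property. For every $q\in\N_0$ there are $r$ and $C$ such that, for all $k$ and $n$,
\begin{align}
\|v\|_q&\le Ct_n^r\|v\|&&(v\in V_{k,n}),\label{eq_Bern}\\
\inf_{v\in V_{k,n}}\|x-v\|&\le Ct_n^{-q}\|x\|_r&&(x\in\im\pi_k).\label{eq_Jack}
\end{align}
\end{Th}
\begin{proof}
The assertion does not depend on the fundamental sequence. So we may assume that $F$ is a complemented subspace of $s$ and that $\|\cdot\|_q=|\cdot|_q$. Composing with a continuous idempotent of $s$ onto $F$, we extend the $\pi_k$ to an equicontinuous family of idempotents on $s$ with the same ranges. Choose $\phi\colon\N_0\to\N_0$ such that $|\pi_k\xi|_q\le C|\xi|_{\phi(q)}$ with $C$ depending only on $q$. Fix $k$, put $X:=\im\pi_k$, and let $H$ be the closure of $X$ in $\ell_2$. No constant or index below depends on $k$.

The finite rank operator $T_n:=\pi_k\Pi_{t_n}$ maps $H$ into $X$, and $(1-T_n)x=\pi_k(1-\Pi_{t_n})x$ for $x\in X$. By \eqref{eq_cutoff} and Lemma \ref{lem_cut}, there are finite rank projections $S_n$ on $H$, with ranges in $X$, such that
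\begin{equation}\label{eq_Sn}
|S_n\xi|_q\le Ct_n^{\phi(q)}|\xi|_0,\qquad|(1-S_n)x|_0\le Ct_n^{-q}|x|_{\phi(0)+q}
\end{equation}
for $\xi\in H$ and $x\in X$. Hence, for $K\in\N$ and $d:=\phi(\phi(0)+K+1)$,
\[\|(1-S_n)S_m\|\le C_Kt_m^d\,t_n^{-K-1}\]
with some $C_K\ge1$. We have $C_Kt_m^d\le t_n$ as soon as $2^{n-m}\ge d+\log_2C_K$. So Proposition \ref{prop_straight} applies with a function $\delta$ independent of $k$. Let $Q_n$ be the resulting projections and put $V_{k,n}:=\im Q_n$.

Fix $q$ and let $K:=2\phi(2q)+2$ and $\Delta:=\Delta(K)$. Take $v\in V_{k,m}$ with $|v|_0=1$. For $n\ge m+\Delta$, by \eqref{eq_straight} and \eqref{eq_Sn}, the vector $y_n:=(S_{n+1}-S_n)v\in X$ satisfies
\[|y_n|_q^2\le|y_n|_0|y_n|_{2q}\le Ct_n^{-K}t_{n+1}^{\phi(2q)}=Ct_n^{-2}.\]
As $q$ is arbitrary, $(S_nv)_n$ is a Cauchy sequence in $X$. By \eqref{eq_straight} it converges to $v$ in $\ell_2$. Thus $v\in X$, and
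\[|v|_q\le|S_{m+\Delta}v|_q+C\le Ct_m^{2^\Delta\phi(q)}.\]
We have shown that $V_{k,n}\subset X$ and that
\begin{equation}\label{eq_Bern0}
\forall q\;\exists r,C\quad|v|_q\le Ct_n^r|v|_0\qquad(n\in\N_0,\ v\in V_{k,n}).
\end{equation}
Since $\|\cdot\|$ is dominating, there are $p$ and $r$ such that $|v|_0^2\le C\|v\||v|_p\le Ct_n^r\|v\||v|_0$ on $V_{k,n}$. Hence $|v|_0\le Ct_n^r\|v\|$, and \eqref{eq_Bern} follows from \eqref{eq_Bern0}.

Now let $x\in X$, $q\in\N$ and $\Delta:=\Delta(q)$. For $n\ge\Delta$, by \eqref{eq_straight} and \eqref{eq_Sn},
\begin{equation}\label{eq_Jack0}
\begin{split}
|(1-Q_n)x|_0&\le\|(1-Q_n)S_{n-\Delta}\|\,|x|_0+|(1-S_{n-\Delta})x|_0\\
&\le Ct_n^{-q}|x|_{\phi(0)+2^\Delta q}.
\end{split}
\end{equation}
With a larger $C$, the final bound also holds for $n<\Delta$. Choose $p$ with $\|\cdot\|\le C|\cdot|_p$ on $F$. By \eqref{eq_Bern0} and \eqref{eq_Jack0}, for every $q\in\N$ there are $d$ and $r$ with
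\[|(Q_{j+1}-Q_j)x|_p\le Ct_j^{2d}|(1-Q_j)x|_0\le Ct_j^{-q}|x|_r\qquad(j\in\N_0).\]
Since $Q_jx\to x$ in $\ell_2$ and $\sum_{j\ge n}t_j^{-q}\le2t_n^{-q}$, we obtain $|x-Q_nx|_p\le Ct_n^{-q}|x|_r$. This proves \eqref{eq_Jack}.
\end{proof}

\section{Closed ${}^*$-subalgebras of $\ldss$ with the property $(\Omega)$}\label{sec_omega}

Let $I$ be an at most countable set, partitioned into subsets $I_k$. A \emph{system of matrix units} is a family of nonzero operators $e_{ij}$, indexed by $\bigcup_kI_k\times I_k$, such that $e_{ij}^*=e_{ji}$, $e_{ij}e_{jl}=e_{il}$, and $e_{ij}e_{j'l}=0$ for $j\ne j'$.

\begin{Th}\label{th_main}
For a closed ${}^*$-subalgebra $E$ of $\ldss$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $E\cong\cK_\infty(\cN)$ as Fr\'echet ${}^*$-algebras, for some family $\cN$ of pairwise disjoint nonempty subsets of $\N$;
\item $E$ is isomorphic as a Fr\'echet ${}^*$-algebra to a complemented ${}^*$-subalgebra of $\ldss$;
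\item the Fr\'echet space $E$ is isomorphic to a complemented subspace of $s$;
\item $E$ has $(\Omega)$;
\item $E$ has a Schauder basis which is a system of matrix units $(e_{ij})$ with
\[\exists p\;\forall q\;\exists r,C\;\forall i\quad\|e_{ii}\|_q\le C\|e_{ii}\|_p^r.\]
\end{enumerate}
If $E$ is commutative, they are also equivalent to
\begin{enumerate}
\item[\upshape(vi)] $E$ is complemented in $\ldss$.
\end{enumerate}
\end{Th}

For commutative $E$ the members of $\cN$ are singletons, and the equivalence of (i), (iii), (iv) and (v) amounts to \cite[Th.~6.2]{Cias2}.

We want to apply Theorem \ref{th_filtration} to the maps $x\mapsto xP_k$, where $P_k$ runs through representatives of the classes of minimal projections. The next lemma shows that these maps are equicontinuous if the representatives are chosen well.

\begin{Lem}\label{lem_rep}
Let $E$ be a closed ${}^*$-subalgebra of $\ldss$ which satisfies condition \textup{(iii)}. Index the classes of minimal projections of $E$ by $k$. One can choose $P_k$ in the $k$-th class so that
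\begin{equation}\label{eq_rep}
\forall q\;\exists r,C\;\forall k\;\forall u\in EP_k\quad\|u\|_q\le C[u]_r.
\end{equation}
\end{Lem}
\begin{proof}
Take continuous linear maps $\iota\colon E\to s$ and $\rho\colon s\to E$ with $\rho\iota=\operatorname{id}_E$, and put $\sigma_t:=\rho\Pi_t\iota$. By \eqref{eq_cutoff} there are $p$ and $C_1$ such that, for all $x\in E$ and $t>0$,
\[\|x-\sigma_t(x)\|\le C_1t^{-1}\|x\|_p,\qquad\|\sigma_t(x)\|_q\le Ct^d\|x\|_p.\]
In the second inequality $q$ is arbitrary, and $C,d$ depend only on $q$.

Let $\mu_k\ge1$ be the infimum of $\|P\|_p$ over the $k$-th class. Pick $P$ in this class with $\|P\|_p\le2\mu_k$, and put $t:=4C_1\mu_k$ and $y:=\sigma_t(P)P\in EP$. Then $\|y-P\|\le\frac12$, so $\|y\|\ge\frac12$. Let $v:=y/\|y\|$ and $P_k:=vv^*$. This projection belongs to the $k$-th class, and by \eqref{eq_norms}
\[[P_k]_q\le[v]_q\le2[\sigma_t(P)]_q\le C\mu_k^{d+1}.\]

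Let $u\in EP_k$ with $\|u\|=1$. Since $uu^*$ lies in the $k$-th class, $\mu_k\le[uu^*]_p\le[u]_p$. Together with \eqref{eq_power}, this gives
\[[u^*]_q=[P_ku^*]_q\le[P_k]_q\le C[u]_p^{d+1}\le C[u]_r,\]
where $r\ge q$ and $C$ depend only on $q$. Now \eqref{eq_rep} follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
(i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (vi)$\Rightarrow$(iii): The algebra $\cK_\infty(\cN)$ is complemented in $\ldss$, and $\ldss\cong s$ as Fr\'echet spaces.

(iii)$\Leftrightarrow$(iv): Since $E$ is nuclear and has (DN), this is Theorem \ref{th_VW}.

(iii)$\Rightarrow$(i): Choose $P_k$ as in Lemma \ref{lem_rep} and put $\pi_k(x):=xP_k$. By \eqref{eq_rep} and \eqref{eq_norms},
\[\|\pi_k(x)\|_q\le C[xP_k]_r\le C\|x\|_r,\]
so $(\pi_k)$ is an equicontinuous family of idempotents on $E$. Theorem \ref{th_filtration}, with the operator norm as the dominating norm, provides subspaces $V_{k,n}\subset EP_k$.

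Equip $EP_k$ with the scalar product \eqref{eq_scalar}. For each $n\ge1$ choose an orthonormal basis of $V_{k,n}\ominus V_{k,n-1}$, and let $(u_i)_{i\in I_k}$ be the union of these bases. Put $w_i:=t_n$ if $u_i\in V_{k,n}\ominus V_{k,n-1}$. Let $I$ be the disjoint union of the sets $I_k$. We have $u_i^*u_i=P_k$ for $i\in I_k$. Also $u_i^*u_j=0$ for distinct $i,j\in I$, because $P_kEP_l=\{0\}$ for $k\ne l$. Therefore
\[e_{ij}:=u_iu_j^*\qquad(i,j\in I_k)\]
is a system of matrix units in $E$. By \eqref{eq_norms} and \eqref{eq_Bern}, for every $q$ there are $r,C$ with
\begin{equation}\label{eq_units}
\|e_{ij}\|_q\le\max\{[u_i]_q,[u_j]_q\}\le C\max\{w_i,w_j\}^r.
\end{equation}

For $x\in E$ and $i,j\in I_k$ define $c_{ij}(x):=(xu_j|u_i)$, that is, $u_i^*xu_j=c_{ij}(x)P_k$. If $w_i=t_n$, then $u_i$ is orthogonal to $V_{k,n-1}$. By \eqref{eq_Jack}, \eqref{eq_rep} and \eqref{eq_norms}, for every $q$ there are $r',r$ with
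\[|c_{ij}(x)|\le\inf_{v\in V_{k,n-1}}\|xu_j-v\|\le Ct_{n-1}^{-2q}\|xu_j\|_{r'}\le Cw_i^{-q}[xu_j]_r\le Cw_i^{-q}\|x\|_r.\]
Since $c_{ij}(x)=\overline{c_{ji}(x^*)}$, it follows that
\begin{equation}\label{eq_coeff}
|c_{ij}(x)|\le C\max\{w_i,w_j\}^{-q}\|x\|_r,
\end{equation}
where $r$ and $C$ depend only on $q$.

Lemma \ref{lem_sum}, applied to the projections $e_{ii}$, and \eqref{eq_units} show that $\sum_{i\in I}w_i^{-d}<\infty$ for some $d\in\N$. So we may identify $I$ with $\N$, or with an initial segment of $\N$, in such a way that $(w_i)$ is nondecreasing. Then $iw_i^{-d}\le C$. The integers $n_i:=iw_i$ increase strictly and satisfy
\begin{equation}\label{eq_ni}
w_i\le n_i\le Cw_i^{d+1}.
\end{equation}
Let $\cN$ consist of the sets $\{n_i:i\in I_k\}$. By \eqref{eq_units}--\eqref{eq_ni}, the formulas
\[\Phi(y):=\sum_k\sum_{i,j\in I_k}y_{n_in_j}e_{ij},\qquad\Psi(x):=\sum_k\sum_{i,j\in I_k}c_{ij}(x)\epsilon_{n_in_j}\]
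define continuous linear maps $\Phi\colon\cK_\infty(\cN)\to E$ and $\Psi\colon E\to\cK_\infty(\cN)$. Evaluating on the basis vectors $\epsilon_{n_in_j}$ shows that $\Phi$ is a ${}^*$-homomorphism and that $\Psi\Phi$ is the identity.

It remains to check that $\Psi$ is injective. Suppose that $\Psi(x)=0$. By \eqref{eq_Jack}, the span of $(u_i)_{i\in I_k}$ is dense in $(EP_k,\|\cdot\|)$. For $j\in I_k$ the element $xu_j\in EP_k$ is orthogonal to this span, so $xu_j=0$. By density, $xu=0$ for all $u\in EP_k$. Every minimal projection has the form $uu^*$ with $u$ in some $EP_k$, and the minimal projections span a dense subspace of $E$. Hence $xE=\{0\}$. In particular $xx^*=0$, so $x=0$.

(i)$\Rightarrow$(v): Let $e_{mn}$ be the images of the $\epsilon_{mn}$ under an isomorphism. Continuity of the inverse gives $p$ with $n=\|\epsilon_{nn}\|_1\le C\|e_{nn}\|_p$. Continuity of the isomorphism gives, for every $q$, an index $r$ with $\|e_{nn}\|_q\le Cn^r$.

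(v)$\Rightarrow$(iv): We may assume that $E$ is infinite-dimensional. From $e_{ij}=e_{ii}e_{ij}$, $e_{ii}=e_{ij}e_{ji}$ and \eqref{eq_norms} we get $[e_{ij}]_q=[e_{ii}]_q$. Thus
\[\|e_{ij}\|_q=\max\{\|e_{ii}\|_q,\|e_{jj}\|_q\}.\]
Put $a_{ij}:=\|e_{ij}\|_p\ge1$. By (v) and \eqref{eq_power}, for every $q$ there are $r,C$ with $\|e_{ij}\|_q\le Ca_{ij}^r$ and $a_{ij}^q\le C\|e_{ij}\|_r$. By the Dynin--Mityagin theorem \cite[Th.~28.12, Cor.~28.13]{MeV}, $E$ is isomorphic to the K\"othe space $\lambda^1(\|e_{ij}\|_q)=\lambda^1(a_{ij}^q)$. This is a nuclear power series space of infinite type, so it has $(\Omega)$.

(v)$\Rightarrow$(vi) for commutative $E$: The basis now consists of pairwise orthogonal projections $e_i:=e_{ii}$. We may assume that $p\ge1$. Put $a_i:=\|e_i\|_p\ge1$, so that $\sum_ia_i^{-2}\le2$ by Lemma \ref{lem_sum}. Define
\[\tau_i:=(a_i/4)^{1/(p+1)},\qquad z_i:=(1-\Pi_{\tau_i})e_i.\]
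By \eqref{eq_cutoff} and \eqref{eq_norms}, $[\Pi_{\tau_i}e_i]_p\le\tau_i^{p+1}[e_i]_{-1}\le a_i/2$. Hence $[z_i]_p\ge a_i/2\ge\frac12$, and (v) gives $d$ and $C$ with
\[\tfrac14\le[z_i]_0[z_i]_{2p}\le[z_i]_0\|e_i\|_{2p}\le Ca_i^d[z_i]_0.\]
For $x\in\ldss$ put $\psi_i(x):=\tr(z_i^*x)/[z_i]_0^2$. Since $\tr(z_i^*e_j)=\tr(e_i(1-\Pi_{\tau_i})e_j)$, we have $\psi_i(e_i)=1$ and $\psi_i(e_j)=0$ for $j\ne i$. Moreover, for every $m\in\N$,
\[|\psi_i(x)|\le\frac{[(1-\Pi_{\tau_i})x]_0}{[z_i]_0}\le Ca_i^d\tau_i^{-m(p+1)}[x]_{m(p+1)}\le C4^ma_i^{d-m}\|x\|_{m(p+1)}.\]
Given $q$, take $r$ from (v) and let $m\ge d+r+2$. Then
\[\sum_i|\psi_i(x)|\,\|e_i\|_q\le C\|x\|_{m(p+1)}.\]
Consequently $x\mapsto\sum_i\psi_i(x)e_i$ is a continuous idempotent on $\ldss$ with range $E$.
\end{proof}

Theorem \ref{th_main} and Proposition \ref{prop_class} classify the closed ${}^*$-subalgebras with $(\Omega)$. As an application we identify the copies of the whole algebra. A nonzero Fr\'echet algebra is called \emph{topologically simple} if it has no nontrivial closed two-sided ideals.

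\begin{Cor}\label{cor_simple}
A closed ${}^*$-subalgebra $E$ of $\ldss$ is isomorphic to $\ldss$ as a Fr\'echet ${}^*$-algebra if and only if it is topologically simple and isomorphic to $s$ as a Fr\'echet space.
\end{Cor}
\begin{proof}
The identity $\epsilon_{mi}x\epsilon_{jn}=x_{ij}\epsilon_{mn}$ shows that $\ldss$ is topologically simple, so the conditions are necessary.

Conversely, if they hold, then $E\cong\cK_\infty(\cN)$ by Theorem \ref{th_main}. Each member of $\cN$ determines a nonzero closed ideal, so $\cN$ consists of a single infinite set $\{n_1<n_2<\ldots\}$. Thus $E$ is isomorphic to the power series space of infinite type with exponents $\log\max\{n_i,n_j\}$. In their nondecreasing rearrangement, the term in position $i^2$ is $\log n_i$. Isomorphic power series spaces of infinite type have asymptotically comparable exponent sequences \cite[Prop.~29.1]{MeV}. Since $E\cong s$, we get $i\le n_i\le Ci^d$ for some $C$ and $d$. Proposition \ref{prop_class} now gives $E\cong\cK_\infty(\{\N\})=\ldss$.
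\end{proof}

Finally, we show that the last assertion of Theorem \ref{th_main} needs commutativity. For a nonzero closed subspace $X$ of $s$, let $E_X$ be the closed linear span in $\ldss$ of the operators $\langle\cdot,\eta\rangle\xi$ with $\xi,\eta\in X$. This is a ${}^*$-subalgebra whose elements map $\ell_2$ into $X$. Injective tensor products respect subspaces, so the identification $\ldss=s\widehat\otimes_\epsilon s$ carries $E_X$ onto $X\widehat\otimes_\epsilon X^c$, where $X^c:=\{\overline\xi:\xi\in X\}$.

\begin{Prop}\label{prop_counter}
There is a closed ${}^*$-subalgebra of $\ldss$ which has $(\Omega)$ and is not complemented in $\ldss$.
\end{Prop}
\begin{proof}
There is an exact sequence $0\to s\to s\to s^\N\to0$ of Fr\'echet spaces (see \cite[Ch.~31]{MeV}). Let $X\cong s$ be the kernel of the quotient map. Since $s^\N$ has no continuous norm, $X$ is not complemented in $s$. The space $E_X\cong s\widehat\otimes_\epsilon s\cong s$ has $(\Omega)$. Suppose that $\Theta$ is a continuous idempotent on $\ldss$ with range $E_X$, and fix $f\in X$ with $|f|_0=1$. Then $\xi\mapsto\Theta(\langle\cdot,f\rangle\xi)f$ is a continuous idempotent on $s$ with range $X$, a contradiction.
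\end{proof}

\begin{Rem}\label{rem_mityagin}
If $X$ is complemented in $s$, then $E_X$ is complemented in $\ldss$, so $E_X\cong\cK_\infty(\cN)$. For $f\in X$ with $|f|_0=1$, the projection $P=\langle\cdot,f\rangle f$ is minimal and $E_XP\cong X$. In $\cK_\infty(\cN)$, the left ideal generated by a minimal projection is isomorphic to the space of sequences in $s$ supported by some $N\in\cN$. Hence $X$ has a basis. In this way Theorem \ref{th_main} recovers the theorem of Dronov and Kaplitskii \cite{DK} for the space $s$.
\end{Rem}

\end{document}
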